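\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[Simultaneous extreme values without twisted moments]
{Simultaneous extreme values of $L$-functions\\ without twisted moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heap and Li that two $L$-functions of degree at most two take extreme values at a common point of the critical line. Twisted moments of $L$-functions are replaced by mean values of Dirichlet polynomials and a contour integral, and the argument applies to any number of such $L$-functions.
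\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{Sound res} produces points $t\in[T,2T]$ at which
\[
|\zeta(\tfrac12+it)|\geqs \exp\bigg(c\sqrt{\frac{\log T}{\log\log T}}\bigg).
\]
Aistleitner--Pa\'nkowski \cite{AP} carried it over to the Selberg class, and in particular to products of $L$-functions. A product may be large on account of a single factor, however, so this does not show that the factors are ever large together (compare \cite{BDHHS}).

Heap--Li \cite{HL} showed that they are, for two $L$-functions of degree at most two. Besides resonating the product, they bound each factor from above by evaluating the twisted second moment
\begin{equation}\label{twisted}
\int_T^{2T}|L_j(\tfrac12+it)|^2|R(t)|^2dt,
\end{equation}
where the resonator $R$ has length a power of $T$. For a cusp form this lies beyond the mean value theorem for Dirichlet polynomials. The formula they use, due to Andersen--Thorner \cite{AT}, rests on power savings in shifted convolution sums. Sourmelidis \cite{Sour} recently extended the result to any number of $L$-functions by combining \eqref{twisted} with lower bounds for twisted fractional moments. We prove the following without any twisted moment of an $L$-function.

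\begin{thm}\label{main thm}
Suppose that each of $L_1,\dots,L_m$ is the Riemann zeta function, a primitive Dirichlet $L$-function, or the $L$-function of a primitive holomorphic or Maa\ss\ cusp form on $GL(2)$ over $\mb{Q}$. There is a constant $c>0$, depending only on $m$, such that for all large $T$
\begin{equation}\label{goal}
\max_{t\in[T,2T]}\ \min_{1\leqs j\leqs m}|L_j(\tfrac12+it)|\geqs \exp\bigg(c\sqrt{\frac{\log T}{\log\log T}}\bigg).
\end{equation}
\end{thm}

\begin{rem}
The case $m=2$ is \cite[Theorem 1]{HL}, and the general case is contained in \cite[Theorem 1.1]{Sour}. Our unoptimised choices give $c=1/(800m^3)$. We do not recover the larger numerical values of $c$ that are derived from \eqref{twisted} in the remark following \cite[Theorem 1]{HL} and in \cite{Sour}.
\end{rem}

Here is the idea. Let $\chi_j$ be the factor in the functional equation of $L_j$, and on the critical line write
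\[
L_j=D_j+\chi_j\ol{D_j}+G_j.
\]
The partial sum $D_j$ is a little shorter than the one in the approximate functional equation, so that $D_jR$ has length at most $T$. Let $M_j$ be the corresponding partial sum of $1/L_j$. Resonance gives a short interval on which all the $M_j$ are extremely small and the $D_j$ are no larger than expected.

The remainders $G_j$ may be enormous on this interval, and it is this that \eqref{twisted} would rule out. We use them as weights instead. Since $G_j$ represents a narrow range of terms of the Dirichlet series, $|G_j|^2$ contains only low frequencies, whereas $L_jM_j-1$ contains only high ones. So if $Y_j$ is a normalised power of $|G_j|^2$, the two products
\begin{equation}\label{two products}
\prod_{j=1}^m(1+Y_j)\qquad\text{and}\qquad\prod_{j=1}^m(L_jM_j+Y_j)
\end{equation}
have essentially the same smooth average over the interval. An enormous value of $L_j$ enlarges both products equally. On the other hand, wherever some $L_j$ fails to be large, the second product is much smaller than the first. This cannot happen throughout the interval.

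Heap--Li also treat arbitrary degrees under the generalised Riemann Hypothesis (GRH), by adapting Harper's method for moments. In the last section, which is not needed for Theorem \ref{main thm}, we replace that argument by the computation of a mean and a variance. This enlarges the range $c<1/\sqrt{2m}$ of \cite[Theorem 3]{HL}.

\begin{thm}\label{grh thm}
Let $L_j(s)=L(s,\pi_j)$, where $\pi_1,\dots,\pi_m$ are pairwise non-isomorphic irreducible unitary cuspidal automorphic representations of $GL(d_j)$ over $\mb{Q}$. Assume GRH for every $L_j$, and the generalised Ramanujan conjecture for those with $d_j\geqs3$. Then for each $c<1/\sqrt m$ the bound \eqref{goal} holds for all large $T$.
\end{thm}

Several ingredients come from earlier work. The resonators are of Soundararajan's type, tuned to the product of the $L$-functions as in \cite{AP,HL}. To the right of the critical line, Sourmelidis \cite{Sour} obtains simultaneous large values by making every $1/L_j$ small, and our mollifiers play a similar part. The contour integral in Section \ref{contour sec} is in the style of Ramachandra's lower bounds on short intervals \cite{Ram}. Resonating a logarithm under the Riemann Hypothesis, as we do for Theorem \ref{grh thm}, appears in Bondarenko--Seip \cite{BS}. To our knowledge the comparison of the products \eqref{two products} is new.

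\section{Background on the $L$-functions}

Throughout, $T$ is large, $\ell=\log T$ and $s=\sigma+it$. Implied constants may depend on the $L$-functions. After discarding repetitions in Theorem \ref{main thm}, we have in both theorems $L_j(s)=L(s,\pi_j)$ with pairwise non-isomorphic unitary cuspidal $\pi_j$ of degree $d_j$. We drop the index when only one function is involved. A general reference is \cite[Chapter 5]{IK}.

For $\sigma>1$ write
\[
L(s)=\sum_{n\geqs1}\frac{a(n)}{n^s}=\prod_p\prod_{k=1}^d\Big(1-\frac{\alpha_k(p)}{p^s}\Big)^{-1},\qquad \frac1{L(s)}=\sum_{n\geqs1}\frac{\mu(n)}{n^s}.
\]
We have $|\alpha_k(p)|\leqs p^{1/8}$, by Kim--Sarnak \cite{KS} if $d\leqs2$ and by hypothesis otherwise. Hence
\begin{equation}\label{coeff}
|a(n)|,\ |\mu(n)|\leqs\tau_d(n)n^{1/8}.
\end{equation}

Put $\wt f(s)=\ol{f(1-\ol s)}$. The functional equation reads $L=\chi\wt L$, where $\chi\wt\chi=1$. For bounded $\sigma$ and large $t$, both $L$ and $\chi$ are holomorphic, with
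\begin{equation}\label{growth}
L(s)\ll t^{O(1)},\qquad |\chi(s)|\asymp t^{d(1/2-\sigma)}.
\end{equation}
If $D$ is any Dirichlet polynomial, then $G=L-D-\chi\wt D$ also satisfies $G=\chi\wt G$. In particular
\begin{equation}\label{positive}
G^2/\chi=|G|^2\qquad\text{on the line }\sigma=\tfrac12.
\end{equation}

We need a weak form of Selberg orthogonality (compare \cite{LWY}):
\begin{equation}\label{orth}
\sum_{p\leqs x}\frac{a_j(p)\ol{a_k(p)}\log p}{p}=(\mathbf 1_{j=k}+o(1))\log x.
\end{equation}
Indeed, the Rankin--Selberg $L$-function of $\pi_j$ and the contragredient of $\pi_k$ has a simple pole at $s=1$ if $j=k$, and is finite and non-zero there otherwise \cite{JS,Sh}. Its logarithmic derivative gives $\sum_pa_j(p)\ol{a_k(p)}p^{-\sigma}\log p=\mathbf 1_{j=k}/(\sigma-1)+O(1)$ as $\sigma\to1^+$. Karamata's Tauberian theorem, applied to $|a_j(p)+\omega a_k(p)|^2$ with $\omega=0,1,i$, then gives \eqref{orth}. From \eqref{coeff} and \eqref{orth} we deduce that
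\begin{equation}\label{RS}
\sum_{n\leqs x}\frac{|a(n)|^2+|\mu(n)|^2}{n}\ll\exp\Big(\sum_{p\leqs x}\frac{|a(p)|^2}p\Big)\ll(\log x)^2.
\end{equation}

The mean value theorem of Montgomery--Vaughan \cite{MV} states that, for any interval $I$,
\begin{equation}\label{mvt}
\int_I\Big|\sum_nc_nn^{-it}\Big|^2dt=\sum_n|c_n|^2\big(|I|+O(n)\big).
\end{equation}
It implies the following classical bound, whose proof we recall.

\begin{lem}\label{mean square}
If $d\leqs2$ and $|\sigma-\frac12|\leqs1/\ell$, then $\int_T^{2T}|L(\sigma+it)|^2dt\ll T\ell^2$.
\end{lem}

\begin{proof}
Let $U=T^{d/2}\leqs T$ and $D(s)=\sum_{n\leqs U}a(n)n^{-s}$. By \eqref{RS} and \eqref{mvt} the bound holds for $D$ and $\chi\wt D$, so it is enough to prove it for $G=L-D-\chi\wt D$. Integrate $G(z)U^{z-s}e^{(z-s)^2}/(z-s)$ around the rectangle $-1\leqs\Re z\leqs2$, $|\Im z-t|\leqs\ell$, using $G=\chi\wt G$ on the left side. This gives
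\[
|G(s)|^2\ll1+U^3\int_{-\ell}^{\ell}|G(2+it+iu)|^2e^{-u^2}du.
\]
The lemma follows, since
\[
\int_{T/2}^{3T}|G(2+it)|^2dt\ll\sum_{n>U}\frac{|a(n)|^2}{n^4}(T+n)+\frac{T}{U^6}\sum_{n\leqs U}|a(n)|^2n^2\ll\frac{T\ell^2}{U^3}.\qedhere
\]
\end{proof}

\section{Simultaneous large values: set-up and proof of Theorem \ref{main thm}}

In this section and the next two, every $d_j$ is $1$ or $2$. Put
\[
\epsilon=\frac1{10m},\qquad\lambda=24m^2,\qquad X=T^{1/\lambda},\qquad N_j=T^{d_j/2}X^{-2},
\]
and
\[
v=\frac1{400m^3}\sqrt{\frac{\ell}{\log\ell}},\qquad A=e^v,\qquad h=\frac1{2000m^2\log\ell}.
\]
Here $X$ will be the length of the resonator, $A$ the size it predicts for each $L_j$, and $2h$ the length of the short interval. Note that $h\ell=80m^4v^2$.

Let $y=\ell^4$ and let $\mc P$ be the set of primes in $(y,y^e]$. Let $\mc N_j$ consist of the integers $kn\leqs N_jX$ such that $k\leqs N_j$ has no prime factor in $\mc P$ and $n$ has all its prime factors in $\mc P$. Define
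\[
D_j(s)=\sum_{n\in\mc N_j}\frac{a_j(n)}{n^s},\qquad M_j(s)=\sum_{n\in\mc N_j}\frac{\mu_j(n)}{n^s}.
\]
For now it matters only that $\mc N_j$ contains every integer up to $N_j$ and none beyond $N_jX$.

\begin{prop}\label{res prop}
There is a point $s_0=\frac12+it_0$, with $t_0\in[5T/4,7T/4]$, such that for all $j$ and real $u$
\begin{alignat}{2}
&|D_j(s_0+iu)|\leqs A^{1+\epsilon},\quad|M_j(s_0+iu)|\leqs A^{-1+\epsilon}&\qquad&\text{if }|u|\leqs h,\label{near}\\
&|L_j(s_0+iu)|,\ |D_j(s_0+iu)|,\ |M_j(s_0+iu)|\leqs e^{2mv^2}&&\text{if }|u|\leqs A.\label{far}
\end{alignat}
\end{prop}

\begin{prop}\label{contour prop}
Let $F$ be holomorphic and $\ll T^{O(1)}$ on the rectangle $0\leqs\Re z\leqs\lambda$, $|\Im z|\leqs A$. Suppose that $F\ll e^{h\ell/20}$ on the left side and $F\ll T^{-\lambda/4}$ on the right side. Then $\Re F(iu)<\frac12$ for some $u\in[-h,h]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main thm}]
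Take $s_0$ from Proposition \ref{res prop}, and suppose for a contradiction that
\begin{equation}\label{assume}
\min_j|L_j(s_0+iu)|\leqs A^{1/2}\qquad\text{for all }u\in[-h,h].
\end{equation}
With $B=A^{1+3\epsilon}$, define
\[
G_j=L_j-D_j-\chi_j\wt D_j,\qquad Y_j=\Big(\frac{G_j^2}{B^2\chi_j}\Big)^m,\qquad F=\prod_{j=1}^m(1+Y_j)-\prod_{j=1}^m(L_jM_j+Y_j).
\]
By \eqref{positive} we have $Y_j=(|G_j|/B)^{2m}\geqs0$ on the critical line.

We first check that $z\mapsto F(s_0+z)$ satisfies the hypotheses of Proposition \ref{contour prop}. It is holomorphic and $\ll T^{O(1)}$ by \eqref{growth}. On the left side, \eqref{far} gives $F\ll e^{4m^3v^2}\leqs e^{h\ell/20}$. On the right side we have $\sigma=\frac12+\lambda$. The Dirichlet coefficients of $L_j-D_j$ and of $L_jM_j-1$ vanish for $n\leqs N_j$, and are $O(n^{1/2})$ by \eqref{coeff}. Therefore
\[
L_j-D_j,\ \ L_jM_j-1\ll N_j^{1-\lambda}\leqs T^{3-\lambda/2},\qquad
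\chi_j\wt D_j\ll T^{-d_j\lambda}(N_jX)^{1+\lambda}\leqs N_j^{1-\lambda}.
\]
It follows that $G_j^2/\chi_j\ll N_j^{2-2\lambda}T^{d_j\lambda}=N_j^2X^{4\lambda}\leqs T^6$, so $Y_j\ll T^{6m}$. Writing $L_jM_j+Y_j$ as $(1+Y_j)+(L_jM_j-1)$ and expanding the product, we get
\[
F\ll T^{6m(m-1)+3-\lambda/2}\leqs T^{-\lambda/4},
\]
as required.

Now consider a point $s_0+iu$ with $|u|\leqs h$, where \eqref{near} applies. For every $j$ we have $|L_j|\leqs|G_j|+2|D_j|\ll B(1+Y_j)$, and so
\[
L_jM_j+Y_j\ll A^{4\epsilon}(1+Y_j).
\]
By \eqref{assume} there is an index $k$ with $|L_k|\leqs A^{1/2}$ at this point. Then $|G_k|\leqs3A^{1+\epsilon}$, and so
\[
L_kM_k+Y_k\ll A^{-1/2+\epsilon}+A^{-4m\epsilon}\ll A^{-4m\epsilon}.
\]
Multiplying this by the bounds for the other $m-1$ factors gives
\[
\prod_{j=1}^m(L_jM_j+Y_j)\ll A^{-4\epsilon}\prod_{j=1}^m(1+Y_j).
\]
Hence $\Re F(s_0+iu)\geqs\frac12$ for all $u\in[-h,h]$, contrary to Proposition \ref{contour prop}. Thus \eqref{assume} is false, which proves \eqref{goal} with $c=1/(800m^3)$.
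\end{proof}

\section{Resonating the Dirichlet polynomials: Proof of Proposition \ref{res prop}}

From now on $a(p)=\sum_ja_j(p)$. Let $r$ be the multiplicative function supported on squarefree products of primes in $\mc P$ with $r(p)=va(p)/\sqrt p$, and put
\[
R(t)=\sum_{n\leqs X}r(n)n^{-it},\qquad S=\sum_{p\in\mc P}|r(p)|^2,\qquad I=[5T/4,7T/4].
\]
Partial summation in \eqref{orth} gives
\begin{equation}\label{orth P}
\sum_{p\in\mc P}\frac{a_j(p)\ol{a_k(p)}}p=\mathbf 1_{j=k}+o(1),\qquad\text{and hence}\qquad S\sim mv^2.
\end{equation}

\begin{lem}\label{res lem}
We have $\int_I|R|^2dt\gg Te^S$ and $\int_I|R|^4dt\ll Te^{4S}$. Moreover, uniformly for $|\Re z|\leqs1/\ell$ and $|\Im z|\leqs2h$,
\begin{align*}
\int_I|D_j(\tfrac12+z+it)R(t)|^2dt&\ll Te^SA^{2+\epsilon},\\
\int_I|M_j(\tfrac12+z+it)R(t)|^2dt&\ll Te^SA^{-2+\epsilon}.
\end{align*}
\end{lem}

\begin{proof}
We treat $D_j$ and $M_j$ together, with upper signs for $D_j$ and lower signs for $M_j$. If $n$ is composed of primes in $\mc P$, let $b(n)$ be $a_j(n)n^{-1/2-z}$ or $\mu_j(n)n^{-1/2-z}$ respectively. Otherwise let $b(n)=0$. Thus $b(p)=\pm a_j(p)p^{-1/2-z}$ on $\mc P$, and $\sum_p|b(p)|^2\ll1$. Form the Dirichlet convolutions $g=r*b$ and $g^*=|r|*|b|$.

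Let $\beta=1/\log y$, so that $p^\beta<16$ on $\mc P$. By \eqref{coeff} we have $g^*(p^\nu)\ll v(3p^{-3/8})^\nu$, whence
\[
\sum_{p\in\mc P}\Big(|r(p)|^4+\sum_{\nu\geqs2}g^*(p^\nu)^2p^{\nu\beta}\Big)\ll v^4\sum_{p>y}p^{-3/2}\ll1.
\]
Higher prime powers therefore contribute only bounded factors to the Euler products below. Since $\beta\log X\geqs1000mv^2$, Rankin's trick gives
\begin{equation}\label{tail}
\sum_{n>X}g^*(n)^2\ll X^{-\beta}\exp\Big(16\sum_{p\in\mc P}\big(|r(p)|+|b(p)|\big)^2\Big)\ll X^{-\beta}e^{32S}=o(1).
\end{equation}
As $|r|\leqs g^*$, it follows that $\sum_{n\leqs X}|r(n)|^2=\prod_p(1+|r(p)|^2)-o(1)\gg e^S$. The squared moduli of the coefficients of $R^2$ have sum at most $\prod_p(1+4|r(p)|^2+|r(p)|^4)\leqs e^{4S}$. So \eqref{mvt} gives the first two claims.

Next,
\[
\sum_n|g(n)|^2\ll\exp\Big(\sum_{p\in\mc P}|r(p)+b(p)|^2\Big)\ll\exp\Big(S\pm2v\,\Re\sum_{p\in\mc P}\frac{\ol{a(p)}a_j(p)}{p^{1+z}}\Big).
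\]
On $\mc P$ we have $|p^{-z}-1|\leqs3h\log p\leqs1/(50m^2)$. Also $\sum_{p\in\mc P}|a(p)a_j(p)|/p\leqs\sqrt m+o(1)$ by Cauchy--Schwarz. In view of \eqref{orth P}, the last sum in the display is within $\epsilon/4$ of $1$. Hence
\begin{equation}\label{full}
\sum_n|g(n)|^2\ll e^SA^{\pm2+\epsilon/2}.
\end{equation}

The products $D_jR$ and $M_jR$ have length at most $N_jX^2\leqs T$. They are supported on integers $kn$, with $k\leqs N_j$ free of primes in $\mc P$ and $n$ composed of such primes. The coefficient of $(kn)^{-it}$ is $a_j(k)k^{-1/2-z}g_k(n)$ or $\mu_j(k)k^{-1/2-z}g_k(n)$, where
\[
g_k(n)=\sum_{\substack{n_1n_2=n\\n_1\leqs X,\ n_2\leqs N_jX/k}}r(n_1)b(n_2).
\]
Since $k\leqs N_j$, we have $g_k(n)=g(n)$ for $n\leqs X$, and always $|g_k(n)|\leqs g^*(n)$. By \eqref{mvt}, \eqref{RS}, \eqref{tail} and \eqref{full}, the two remaining integrals are $\ll T\ell^2e^SA^{\pm2+\epsilon/2}$, which suffices.
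\end{proof}

To choose $t_0$, let $f$ be one of $L_j,D_j,M_j$. The value of $|f|^2$ at a point is at most its average over the surrounding disc of radius $1/\ell$. So for $t\in I$ and $H\in\{h,A\}$,
\begin{equation}\label{disc}
\max_{|u|\leqs H}|f(\tfrac12+it+iu)|^2\leqs\ell^2\int_{-1/\ell}^{1/\ell}\int_{-2H}^{2H}|f(\tfrac12+x+it+iu)|^2du\,dx.
\end{equation}

Let $E$ be the set of $t_0\in I$ for which \eqref{near} holds for all $j$. Taking $H=h$ in \eqref{disc} and using Lemma \ref{res lem}, we find that $\int_{I\setminus E}|R|^2dt\ll\ell A^{-\epsilon}Te^S=o(Te^S)$. Thus $\int_E|R|^2dt\gg Te^S$, and by Cauchy--Schwarz
\[
\operatorname{meas}E\geqs\Big(\int_E|R|^2dt\Big)^2\Big/\int_I|R|^4dt\gg Te^{-2S}.
\]
Now take $H=A$. By Lemma \ref{mean square} for $L_j$, and by \eqref{RS} and \eqref{mvt} for $D_j$ and $M_j$, the integral of \eqref{disc} over $I$ is $\ll TA\ell^3$. So the set of $t_0\in I$ for which \eqref{far} fails has measure $\ll TA\ell^3e^{-4mv^2}=o(Te^{-2S})$. Some $t_0\in E$ therefore satisfies \eqref{far}.\qed

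\section{A contour integral: Proof of Proposition \ref{contour prop}}\label{contour sec}

Let $K=\lfloor h\ell/30\rfloor\asymp\ell/\log\ell$ and consider the entire function
\[
W(z)=\Big(\frac{\sinh(3z/h)}{3z/h}\Big)^{2K}.
\]
For $\Re z\geqs0$ it satisfies $|W(z)|\leqs T^{\Re z/5}\,|3z/h|^{-2K}$. Integrate $FW$ around the rectangle. The right side contributes $\ll AT^{-\lambda/20}$, and the horizontal sides contribute $\ll T^{O(1)}A^{-2K}$. The part of the left side with $|\Im z|\geqs h$ contributes $\ll Ae^{h\ell/20}9^{-K}\ll Ae^{-h\ell/60}$. Each of these is $O(\ell^{-2})$, so by Cauchy's theorem
\[
\int_{-h}^hF(iu)W(iu)\,du\ll\ell^{-2}.
\]
But $W(iu)\geqs0$ for real $u$, and $W(iu)\geqs1-3K(u/h)^2\geqs\frac12$ for $|u|\leqs1/\ell$. If $\Re F(iu)\geqs\frac12$ held throughout $[-h,h]$, the integral would have real part at least $1/(2\ell)$, which is impossible.\qed

\section{Higher degrees under GRH: Proof of Theorem \ref{grh thm}}

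\subsection{The resonator}
We choose new parameters. Fix $0<\epsilon<\frac12$ and put
\[
v=\sqrt{\frac{\ell}{m\log\ell}},\qquad y=\ell^{1+\epsilon},\qquad X=T^{1-\epsilon^2/2},\qquad Z=\exp(\ell^{2/3}).
\]
Let $\mc P$ consist of the primes in $(y,y^{1/\epsilon}]$ for which $\rho(p):=\max_j|a_j(p)|$ is at most $p^{\epsilon/4}$. As in \cite{HL}, a fourth moment shows that this restriction is harmless. Namely, $\sum_p|a_j(p)|^4p^{-\sigma}$ converges for $\sigma>1$. For $d_j=2$ this follows from Rankin--Selberg theory for the adjoint lift \cite{GJ}, whose coefficient at an unramified prime is $|a_j(p)|^2-1$. In the other cases $a_j(p)$ is bounded. So the sum of $\rho(p)^2/p$ over the omitted primes is at most $\sum_{p>y}\rho(p)^4p^{-1-\epsilon/2}=o(1)$.

Define $r$ and $R$ as before, but with
\[
r(p)=v\,\frac{a(p)}{\sqrt p}\,\frac{\log y}{\log p}\qquad(p\in\mc P).
\]
Then $|r(p)|^2\ll v^2/\ell=o(1)$. By \eqref{orth} we have $\sum_p|r(p)a_j(p)|/\sqrt p\ll v$ and
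\begin{equation}\label{grh sums}
\sum_p\frac{\ol{r(p)}a_j(p)}{\sqrt p}\sim(1-\epsilon)v,\qquad\sum_p|r(p)|^2\log p\sim(1-\epsilon^2)\ell.
\end{equation}
Choose an integer $n$ with probability proportional to $|r(n)|^2$. The events $p\mid n$ are independent, with probabilities $|r(p)|^2/(1+|r(p)|^2)=o(1)$. Thus $\log n$ has mean $\sim(1-\epsilon^2)\ell$ and variance $O(\ell\log\ell)$. Chebyshev's inequality gives, uniformly for $p,q\in\mc P$,
\begin{equation}\label{cheb}
\sum_{\substack{n\leqs X/\max(p,q)\\(n,pq)=1}}|r(n)|^2\sim\sum_{n\leqs X}|r(n)|^2.
\end{equation}

\subsection{The mean values}
Let $\Phi(t)=\exp(-\ell^2(t/T-\frac32)^2)$. Write $\mb E$ for the mean under the probability measure on $[T,2T]$ proportional to $|R(t)|^2\Phi(t)\,dt$. The Fourier transform of the Gaussian shows that
\begin{equation}\label{gauss}
\int_{T-i\xi}^{2T-i\xi}\Phi(t)x^{-it}dt\ll x^{-\xi}T^{-20}\qquad\text{if }0\leqs\xi\leqs\tfrac32\text{ and }|\log x|\geqs\frac1{2XZ}.
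\end{equation}
So on expanding $|R|^2$, only diagonal terms matter. For distinct primes $p,q\leqs Z$, we get from \eqref{cheb} that
\[
\mb E\,p^{-it}=(1+o(1))\ol{r(p)}+O(T^{-10}),\qquad\mb E\,(p/q)^{-it}=(1+o(1))\ol{r(p)}r(q)+O(T^{-10}).
\]
Define
\[
P_j(t)=\sum_{p\leqs Z}\frac{a_j(p)w(p)}{p^{1/2+it}},\qquad w(n)=n^{-1/\log Z}\Big(1-\frac{\log n}{\log Z}\Big).
\]
Since $w(p)=1+o(1)$ on $\mc P$, \eqref{grh sums} gives $\mb EP_j\sim(1-\epsilon)v$ and $\mb E|P_j|^2\sim(1-\epsilon)^2v^2$. In the latter the terms $p=q$ contribute only $O(\log\ell)$. Hence
\begin{equation}\label{variance}
\mb E|P_j-(1-\epsilon)v|=o(v).
\end{equation}

To compute $\mb E\log L_j(\frac12+it)$, expand $|R|^2$ and move the segment of integration to $\Im t=-\frac32$, as GRH permits. The two connecting segments are negligible, because there $\Phi\ll e^{-\ell^2/4}$ and we have the standard bound $\int_{1/2}^2|\log L_j(\sigma+it)|\,d\sigma\ll\ell$ (from \cite[Proposition 5.7]{IK}). On the new segment the Dirichlet series of $\log L_j$ converges absolutely, and \eqref{gauss} again leaves only diagonal terms. Higher prime powers give no such terms, as $r$ is supported on squarefree integers. By \eqref{grh sums} and \eqref{cheb},
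\begin{equation}\label{log mean}
\mb E\log|L_j(\tfrac12+it)|=\Re\sum_p(1+o(1))\frac{\ol{r(p)}a_j(p)}{\sqrt p}+o(1)\sim(1-\epsilon)v.
\end{equation}

\subsection{Completing the proof}
Soundararajan's inequality \cite{Sound}, as generalised by Chandee \cite[Theorem 2.1]{Ch} (see also \cite{MTB}), states that under GRH, for $t\in[T,2T]$,
\[
\log|L(\tfrac12+it)|\leqs\Re\sum_{p^\nu\leqs Z}\frac{\alpha_1(p)^\nu+\dots+\alpha_d(p)^\nu}{\nu p^{\nu(1/2+it)}}\,w(p^\nu)+O\Big(\frac{\ell}{\log Z}\Big).
\]
Apply this to $L_j$. The terms with $\nu\geqs3$ contribute $O(1)$. For $\nu=2$ the numerator is $\ll1+|a_j(p)|^2$, since $|\alpha_1(p)\alpha_2(p)|\leqs1$ in degree two, so these terms contribute $O(\log\ell)$. Thus for a suitable constant $C$,
\[
\Delta_j(t):=\Re P_j(t)+C\ell^{1/3}-\log|L_j(\tfrac12+it)|\geqs0.
\]
By \eqref{variance} and \eqref{log mean} we have $\mb E|\Delta_j|=\mb E\Delta_j=o(v)$. Using \eqref{variance} once more,
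\[
\mb E\sum_{j=1}^m\Big|\log|L_j(\tfrac12+it)|-(1-\epsilon)v\Big|=o(v).
\]
So some $t\in[T,2T]$ has $\log|L_j(\frac12+it)|\geqs(1-2\epsilon)v$ for every $j$. As $\epsilon$ is arbitrary, Theorem \ref{grh thm} follows.\qed

\end{document}
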